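\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{subsection}

\newcommand{\ra}{\rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\co}{{\mathcal{O}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Injective Morphisms of Normal Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every normal affine variety of dimension $n\ge 3$ over an algebraically closed field of characteristic zero admits a finite injective morphism to affine $2n$-space. We construct in every dimension an affine variety with a single non-normal point for which the classical bound $2n+1$ is attained. When $n$ is a power of two, we construct a smooth affine variety with no finite injective morphism to affine $(2n-1)$-space. As an application, we lower the general bound on the number of separating invariants from $2n+1$ to $2n$ for group actions on normal affine varieties.
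\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A general linear projection maps an affine variety of dimension $n$ injectively to $\Aa^{2n+1}$, and it is a closed embedding when the variety is smooth (\cite{Ka, Sr}). In differential topology, Whitney lowered the corresponding bound from $2n+1$ to $2n$ (\cite{Wh}). For closed embeddings, his theorem has no algebraic analogue. Bloch, Murthy and Szpiro found that the top Segre class is an obstruction, and that it is nonzero for some smooth affine variety of each dimension (\cite{BMS}; see also \cite{FvS}). For singular varieties the embedding dimension is not even bounded in terms of $n$.

These obstructions concern tangent spaces, and they leave open whether $2n+1$ is the right bound for {\em injective} morphisms. The question is a basic one in invariant theory, where it asks how many invariants are needed to separate points. The general bound known there is again $2n+1$ (\cite{Du, KK, DK}). Lower bounds and special classes of varieties are studied in \cite{DJ1, DJ2, Go}. We show that the answer depends on the singularities. Let $\kk$ be an algebraically closed field of characteristic zero.

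\medskip

\noindent{\bf Main Theorem A.} {\em Every normal affine variety $X$ of dimension $n\ge 3$ over $\kk$ admits a finite injective morphism $X\ra \Aa^{2n}$.}

\medskip

In other words, $X$ is the normalization of a closed subvariety of $\Aa^{2n}$, and the normalization map is a homeomorphism. There is no hypothesis on the Chow groups of $X$ or on its local embedding dimensions. It follows that, for any group acting on a normal affine variety with an invariant ring of transcendence degree $n\ge 3$, there is a separating set of $2n$ invariants (see \ref{Separating}).

The proof starts with $2n-2$ general functions on $X$. The pairs of distinct points which they fail to separate form a surface, and the normality of $X$ forces this surface to be affine (see \ref{GeneralMaps}). On it, the obstruction to finding two antisymmetric functions without common zeros is a torsion zero-cycle, and hence vanishes. The functions so obtained have poles along the diagonal. The main step, in section \ref{Antisymmetric}, turns the poles into zeros. In section \ref{Injective} we replace the two antisymmetric functions, one at a time, by differences $b(x)-b(y)$.

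The second theorem shows that normality cannot be dropped from Main Theorem A, and that $2n$ cannot be replaced there by $2n-1$.

\medskip

\noindent{\bf Main Theorem B.} {\em Let $\kk=\CC$.
\begin{enumerate}
\item For every $n\ge 1$, there is an affine variety of dimension $n$, with exactly one singular point, which admits no injective morphism to $\Aa^{2n}$.
\item If $n\ge 2$ is a power of two, there is a smooth affine variety of dimension $n$ which admits no finite injective morphism to $\Aa^{2n-1}$.
\end{enumerate}}

\medskip

The varieties in (2) are complements of hypersurfaces in $\PP^n$. They play the role that real projective spaces play in Whitney's theorem.

\subsection{Remarks}
The use of antisymmetric maps on pairs of points to study embeddings goes back to Haefliger \cite{Hae}. Replacing the components of a formal solution one at a time is the method of removal of singularities of Gromov and Eliashberg \cite{GE}. Lemma \ref{subtraction} is a form of Serre's construction \cite{Se}, used as in \cite{MS, Mu}. The proof of Main Theorem B (1) applies the argument of Mumford \cite{Mum} in the form given by Bloch and Srinivas \cite{BS}. The obstruction in (2) is the algebraic counterpart of the dual Stiefel--Whitney classes, and the hypersurfaces used there are those of Koll\'ar \cite{Ko}.

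The proof of Main Theorem A needs $n\ge 3$ in Lemma \ref{general} (3) and (4), and we do not settle the case of surfaces. By Dufresne and Jeffries \cite{DJ1}, the normal variety $\Aa^n/\{\pm 1\}$ has no injective morphism to $\Aa^{2n-2}$. So for every $n\ge 3$ the best bound for normal varieties is $2n-1$ or $2n$. We decide between the two only for finite morphisms and for $n$ a power of two.

\subsection{Conventions}\label{Conventions}
Varieties, and in particular surfaces, are reduced and irreducible. Points are closed points. For a function $b$ on $X$, we write $\delta b$ for the function $b(x)-b(y)$ on $X\times X$. The diagonal is $\Delta$, the projections are $p_1, p_2$, and $\sigma$ exchanges the factors. A function $s$ is {\em antisymmetric} if $\sigma^*s=-s$. The zero set of $s$ is $Z(s)$.

We often use the following count. Let $A$ be an affine space of parameters, let $Y$ be a constructible set, and let $Z\subset Y\times A$ be closed. Suppose that the fiber of $Z$ over each point of $Y$ is empty or has codimension at least $c$ in $A$. Then the fiber of $Z$ over a general point of $A$ has dimension at most $\dim Y-c$, and it is empty if this number is negative. We say in this case that each point of $Y$ {\em imposes $c$ conditions}.

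\section{Basics on Affine Surfaces}

In this section, $T=\Spec R$ is a normal affine surface over $\kk$.

\subsection{Zero-cycles}
We identify $K_0(R)$ with the Grothendieck group of finitely generated modules of finite projective dimension. Let $F^2K_0(R)$ be the subgroup generated by the residue fields of the smooth points. A module of finite length supported at smooth points has a class in $F^2K_0(R)$, which depends only on its lengths at these points. Since $R$ is Cohen--Macaulay, the Koszul complex shows that
\begin{equation}\label{koszul}
[R/(u,v)]=0
\end{equation}
whenever $u,v\in R$ have finitely many common zeros. We use three known facts.

\begin{Thm}\label{known}
1. {\em (Roitman, Levine; see \cite{Mu, Kr})} The group $F^2K_0(R)$ is torsion free.

2. {\em (\cite{MS})} A stably free $R$-module of rank two is free.

3. {\em (Nagata)} The complement in $T$ of a closed subset of pure dimension one is affine.
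\end{Thm}

The third statement also follows from the Hartshorne--Lichtenbaum theorem (Theorem 3.1 in \cite{Har}). Indeed, the completed local rings of $T$ are domains, so the second local cohomology along the subset vanishes for every module, and Serre's criterion for affineness applies.

\subsection{Removing common zeros}

\begin{Lemma}\label{subtraction}
Let $J$ be a finitely generated torsion free $R$-module of rank one, and let $J'\subset J$ be a submodule generated by two elements. Suppose that $J/J'$ is supported on a finite set $Z$ of smooth points at which $J$ is invertible, and that $[J/J']=0$ in $K_0(R)$. Then $J$ is generated by two elements.
\end{Lemma}

\begin{proof}
Let $e\in \Ext^1(J',N)$ be the class of a presentation
\[ 0\ra N\ra R^2\ra J'\ra 0 .\]
The module $N$ is reflexive of rank one, so it is invertible at the smooth points. Since $J'$ is locally free in codimension one, $\Ext^1(J',N)$ has finite length. It is the direct sum of its part supported on $Z$ and its part supported off $Z$, and pullback identifies the second summand with $\Ext^1(J,N)$. Write $e=e_Z+e_0$ accordingly, and let
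\[ 0\ra N\ra F\ra J\ra 0 \]
be the extension with class $e_0$. At a point off $Z$, the module $F$ is isomorphic to $R^2$. At a point of $Z$, it is isomorphic to $N\oplus J$. Hence $F$ is projective of rank two.

By the Chinese remainder theorem, there is a nonzero $a\in R$ which vanishes at no singular point of $T$ and satisfies $ae_Z=0$ and $ae_0=e_0$. The module $N/aN$ has finite projective dimension. Let $F'\subset F$ be the inverse image of $J'$; it is the extension of $J'$ by $N$ with class $e_0=ae$. Pushing out the extensions $F$ and $R^2$ along $a:N\ra N$, we obtain exact sequences
\[ 0\ra F\ra F\ra N/aN\ra 0, \qquad 0\ra R^2\ra F'\ra N/aN\ra 0. \]
The first gives $[N/aN]=0$, and then the second gives $[F']=[R^2]$. Therefore
\[ [F]=[F']+[J/J']=[R^2]. \]
By Theorem \ref{known} (2), $F$ is free.
\end{proof}

\section{Double Point Surfaces}\label{DoublePoints}

This section deals with the pairs of points which are not separated by $2n-2$ general functions. Let $X$ be a normal affine variety of dimension $n\ge 3$. Fix a closed embedding of $X$ in an affine space, and let $V\subset\co(X)$ be the space of restrictions of polynomials of degree at most $3$. Then $V\ra \co(\zeta)$ is surjective for every subscheme $\zeta\subset X$ of length at most $4$.

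\subsection{The blowup of the diagonal}
Let $P$ be the normalization of the blowup of $X\times X$ along $\Delta$, and let $D\subset P$ be the inverse image of $\Delta$, a Cartier divisor. The functions $\delta b$, $b\in V$, generate the ideal of $\Delta$. Hence they generate $\co_P(-D)$ and define a morphism $\psi$ from $P$ to the projective space of hyperplanes in $V$.

\begin{Lemma}\label{blowup}
1. The fibers of $\psi$ are finite.

2. Any two irreducible components of $D$ are joined by a chain of components in which consecutive ones meet in dimension $2n-2$.
\end{Lemma}

\begin{proof}
1. The fiber of the blowup over $(x,x)$ lies in the projectivized Zariski tangent space of $X$ at $x$. So each point $e\in P$ determines a subscheme $\xi_e\subset X$ of length two, and each subscheme comes from finitely many points. The hyperplane $\psi(e)$ consists of the functions which are constant on $\xi_e$. Distinct subschemes of length two give distinct hyperplanes, because their union has length at most $4$.

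2. Since $X\times X$ is normal, the fibers of $P\ra X\times X$ are connected by Zariski's main theorem. Hence $D$ is connected, and it suffices to treat two components with a common point. The completed local ring of $P$ at this point is a domain of dimension $2n$, because $P$ is normal. Grothendieck's connectedness theorem (\cite{SGA2}, XIII, 2.1) says that, in a complete local domain of dimension $d$, the zero locus of one element cannot be disconnected by removing a closed subset of dimension less than $d-2$. This gives the required chain.
\end{proof}

\subsection{General maps}\label{GeneralMaps}
For $g\in V^{2n-2}$, regarded as a morphism $X\ra\Aa^{2n-2}$, set
\[ S^\circ=\{(x,y)\in X\times X \ : \ x\ne y,\ g(x)=g(y)\}. \]
We call a point $(x,y)$ of $S^\circ$ an {\em edge}, and $x,y$ its {\em ends}. Let $\cR\subset S^\circ$ be the set of edges with an end at which $g$ is ramified, that is, at which $dg$ is not injective on the Zariski tangent space. Let $\cT$ be the set of triples $(x,y,z)$ of distinct points with $g(x)=g(y)=g(z)$.

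\begin{Lemma}\label{general}
For general $g$, the following hold.

1. The morphism $g$ is finite.

2. The set $S^\circ$ is a normal surface. If $S$ is the normalization of its closure in $X\times X$, then $\partial :=S\setminus S^\circ$ has pure dimension one.

3. The set $\cR$ is finite.

4. We have $\dim \cT\le 1$.
\end{Lemma}

\begin{proof}
1. The leading forms of $n$ general cubic polynomials have no common zero on the part at infinity of $X$, which has dimension $n-1$.

2. Let $\tilde S\subset P$ be the common zero locus of the $\delta g_i$, regarded as sections of $\co_P(-D)$. It is the inverse image under $\psi$ of a general linear subspace of codimension $2n-2$, and $S^\circ=\tilde S\setminus D$. By Lemma \ref{blowup} (1) and Bertini's theorems (\cite{Jo}, \S 6), a fixed subvariety of $P$ of dimension $2n-2+i$, $i\ge 0$, meets $\tilde S$ in a nonempty set of dimension $i$, which is irreducible if $i\ge 1$. In particular $\tilde S$ is an irreducible surface. It is normal, since it is a general fiber of a morphism from a vector bundle over $P$ and the characteristic is zero.

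Each component of $D$ meets $\tilde S$ in an irreducible curve. Two such curves meet if the components meet in dimension $2n-2$. Hence $\tilde S\cap D$ is connected by Lemma \ref{blowup} (2). Next, choose two disjoint hypersurfaces in $X$. Their inverse images in $D$ have dimension at least $2n-2$, so both meet $\tilde S$. Thus the image of $\tilde S\cap D$ in $\Delta$ is not a point.

The proper morphism $\tilde S\ra X\times X$ factors through a surjection onto $S$, and $\partial$ is the image of $\tilde S\cap D$. So $\partial$ is connected and is not a point. It therefore has pure dimension one.

3. The pairs $(x,y)$ with $x\neq y$ and $x$ singular form a set of dimension at most $2n-2$, and each imposes $2n-2$ conditions on $g$. The data consisting of a smooth point $x$, a tangent direction at $x$, and a point $y\ne x$ form a set of dimension $3n-1$. Each defines a subscheme of length $3$, and the constancy of $g$ on it imposes $4n-4\ge 3n-1$ conditions.

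4. In the same way, $\dim\cT\le 3n-(4n-4)\le 1$.
\end{proof}

\subsubsection{}\label{boundary}
The surface $S$ is affine and finite over $X$ through $p_1$. The involution $\sigma$ acts on $S$, and it acts freely on $S^\circ$. A point of $\partial$ lies over a point $(x,x)$ such that $g$ is ramified at $x$. Indeed, if $g$ is unramified at $x$, then $\Delta$ is open in $X\times_{\Aa^{2n-2}}X$ near $(x,x)$.

\section{Antisymmetric Functions}\label{Antisymmetric}

In this section, we cut out $\partial$ by two antisymmetric functions. The surface $S$ may be singular at points of $\partial$, and $\partial$ need not support a Cartier divisor.

\subsection{}

\begin{Thm}\label{formal}
Let $S$ be a normal affine surface with an involution $\sigma$. Let $\partial\subset S$ be a $\sigma$-stable closed subset of pure dimension one such that $\sigma$ acts freely on $S^\circ=S\setminus\partial$. Then there are two antisymmetric functions in $\co(S)$ whose common zero set is $\partial$.
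\end{Thm}

Let $T=\Spec R$ be the normal surface $S/\sigma$, and let $T^\circ$ and $\partial_T$ be the images of $S^\circ$ and $\partial$. By Theorem \ref{known} (3), $T^\circ$ is affine. The antisymmetric functions on $S^\circ$ are the sections of a line bundle $\eta$ on $T^\circ$, and the square of a section is a function on $T^\circ$. Let $M$ be the $R$-module of antisymmetric functions on $S$ which vanish on $\partial$. It restricts to $\eta$ on $T^\circ$.

\subsection{Proof of Theorem \ref{formal}}

\subsubsection{A solution with poles}
Choose sections $u_1,u_2$ of $\eta$ with finitely many common zeros, all of them smooth points. At each of these, the length of $\co/(u_1^2,u_2^2)$ is four times that of $\eta/(u_1,u_2)$. By \eqref{koszul} and Theorem \ref{known} (1), both applied to $T^\circ$, the class of $\eta/(u_1,u_2)$ is zero. Lemma \ref{subtraction} now provides sections $t_1,t_2$ of $\eta$ with no common zero on $T^\circ$.

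Fix a nonzero $\theta\in R$ which vanishes on $\partial_T$ and at no singular point of $T^\circ$. Let $C_2^\circ$ be the reduced curve $Z(\theta)\cap T^\circ$. Adding a general constant multiple of $t_1$ to $t_2$, we may assume that $t_2$ vanishes identically on no component of $C_2^\circ$. The curve $C_2^\circ$ is closed in the affine surface $T^\circ$. So there is $\rho\in\co(T^\circ)$ whose restriction to $C_2^\circ$ has a pole at every place at infinity. Replace $t_1$ by $t_1+\rho^jt_2$ with $j$ large. We then have:
\begin{itemize}
\item The sections $t_1,t_2$ have no common zero on $T^\circ$.
\item The function $t_1^2$ has a pole at every place at infinity of $C_2^\circ$.
\end{itemize}

Let $C_1$ and $C_2$ be the closures in $T$ of $Z(t_1)$ and $C_2^\circ$, and let $C=C_1\cup C_2$. By the second property, $C_1$ and $C_2$ have no common component. The set $Q=C_1\cap C_2\cap T^\circ$ is finite, and it consists of smooth points of $T$ by the choice of $\theta$.

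\subsubsection{Two regular functions}
Choose $N\ge 1$ so large that
\[ s_1:=\theta^Nt_1 \]
belongs to $M$. Its zero set in $T^\circ$ is $C\cap T^\circ$.

Let $\hat C_i$ be the reduced inverse image of $C_i$ in $S$. For an odd positive integer $a$, define an antisymmetric rational function $\tau$ on the reduced curve $\hat C=\hat C_1\cup \hat C_2\cup\partial$ by
\begin{equation}\label{tau}
\tau=\begin{cases} \theta^{aN}t_2 & \text{on } \hat C_1,\\
t_1^{-a} & \text{on } \hat C_2,\\
0 & \text{on } \partial. \end{cases}
\end{equation}
At a place of $\hat C_1$ centered on $\partial$, the function $\theta$ has a zero. At a place of $\hat C_2$ centered on $\partial$, the function $t_1$ has a pole. So the orders of $\tau$ at all these places tend to infinity with $a$. Fix $a$ so large that $\tau$ lies in the conductor of $\hat C$ at each point of $\partial$. Then $\tau$ is regular on $\hat C$ except over $Q$. It has no zeros except on $\partial$ and over $Q$.

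Choose $\mu\in R$ which vanishes on $Q$, and which equals $1$ on $\partial_T$, at the singular points of $T$, and at some point of each component of $C$. After replacing $\mu$ by a power, $\mu^2\tau$ is regular on all of $\hat C$. Extend it to the affine surface $S$ and take the antisymmetric part. We obtain $s_2\in M$ with $s_2|_{\hat C}=\mu^2\tau$.

\subsubsection{The common zeros}
The common zeros of $s_1,s_2$ in $T^\circ$ lie in the finite set $Z=Z(\mu)\cap C$, which consists of smooth points of $T^\circ$. Fix $p\in Z$, trivialize $\eta$ near $p$, and write $i(\cdot,\cdot)$ for intersection multiplicities at $p$. For a branch $w$ of $C$ at $p$, let $m_w$ be the multiplicity of the divisor of $s_1$ along $w$. By \eqref{tau}, and since $t_2$ has no zero on $C_1\cap T^\circ$,
\[ \sum_w m_w\ord_w(\tau)=aN\, i(t_1,\theta)-aN\, i(\theta,t_1)=0. \]
Here the first term comes from $C_1$ and the second from $C_2$. Consequently
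\begin{equation}\label{lengths}
i(s_1,s_2)=\sum_w m_w\ord_w(\mu^2\tau)=i(s_1,\mu^2)=i(s_1^2,\mu).
\end{equation}

Let $J'=Rs_1+Rs_2$. Let $J\subset M$ be the submodule which equals $M$ on $T^\circ$ and equals $J'$ on $T\setminus Z$. These two open sets cover $T$, and the two prescriptions agree on their intersection. Since $\mu=1$ on $\partial_T$, the functions $s_1^2,\mu\in R$ have no common zero outside $Z$. Thus \eqref{lengths} and \eqref{koszul} give
\[ [J/J']=[R/(s_1^2,\mu)]=0. \]
By Lemma \ref{subtraction}, $J$ has two generators. They vanish on $\partial$ because $J\subset M$. They have no common zero on $S^\circ$ because $J$ restricts to $\eta$. \hfill$\Box$

\section{Injective Morphisms}\label{Injective}

We return to the notation of section \ref{DoublePoints}, with $g$ as in Lemma \ref{general}, and set $B=\co(X)$. An antisymmetric function on $S$ need not be of the form $\delta b$. We first describe curves on which a power of it is.

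\subsection{Simple sets}
A closed $\sigma$-stable subset $W^\circ\subset S^\circ$ is called {\em simple} if:
\begin{itemize}
\item $\dim W^\circ\le 1$.
\item $W^\circ\cap\cR=\emptyset$.
\item $p_1$ is injective on $W^\circ$.
\end{itemize}
The last condition says that a point of $X$ is joined to at most one other point by an edge in $W^\circ$. We denote by $W$ the reduced closure of $W^\circ$ in $S$.

\begin{Lemma}\label{simple}
Let $W^\circ$ be simple.

1. If $s\in\co(S)$ is antisymmetric and vanishes on $\partial$, then there are $b\in B$ and $N\ge 1$ with $\delta b=s^N$ on $W$.

2. Let $\Gamma=\{\gamma\in B : \delta\gamma=0 \text{ on } W\}$. For every edge $(x,y)\notin W^\circ$, there is $\gamma\in\Gamma$ with $\gamma(x)\ne\gamma(y)$.
\end{Lemma}

\begin{proof}
1. The morphism $p_1:W\ra X$ is finite. Let $F$ be the finite set $p_1(W\cap\partial)$. By \ref{boundary} and the second condition, $F$ contains no end of an edge in $W^\circ$. So the inverse image of $F$ in $W$ is $W\cap\partial$.

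Let $(x,y)\in W^\circ$. It is the only point of $W$ over $x$. Since $g$ is unramified at $y$, the first projection of $X\times_{\Aa^{2n-2}}X$ is unramified at $(x,y)$. Hence the fiber of $W$ over $x$ is a reduced point. By Nakayama's lemma, $p_1^*:B\ra\co(W)$ is surjective at $x$.

The cokernel of $p_1^*$ is thus supported on $F$, and it is annihilated by a power $I^j$ of the ideal $I$ of $F$. As $s$ vanishes on the inverse image of $F$, we have $s^N\in I^j\co(W)\subset p_1^*B$ for all large $N$. Take $N$ odd and $b\in B$ with $p_1^*b=s^N/2$. Then $p_2^*b=-s^N/2$ on $W$, and $\delta b=s^N$.

2. Let $A$ be the coordinate ring of $\Aa^{2n-2}$, and let $\hat A$ be its completion at $g(x)$. The map $\delta:B\ra\co(W)$ is a homomorphism of finite $A$-modules with kernel $\Gamma$. So $\Gamma\otimes_A\hat A$ is the kernel of $\delta\otimes \hat A$. The ring $B\otimes_A\hat A$ is the product of the completed local rings of $X$ at the points of $g^{-1}(g(x))$.

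Let $\epsilon$ be the idempotent which is $1$ at $x$ and at the point joined to $x$ by an edge in $W^\circ$, if there is one, and is $0$ at the other points. For every point $w$ of $W$ over $g(x)$, it takes the same value at $p_1(w)$ and $p_2(w)$. Hence $\epsilon\in\Gamma\otimes_A\hat A$. Since $\epsilon(x)\ne\epsilon(y)$, the $A$-linear map $\gamma\mapsto\gamma(x)-\gamma(y)$ to the residue field of $\hat A$ is nonzero on $\Gamma$.
\end{proof}

\subsection{Proof of Main Theorem A}
By Lemma \ref{general} and Theorem \ref{formal}, there are antisymmetric functions $s_1,s_2\in\co(S)$ whose common zero set is $\partial$. Let $\Theta\subset S^\circ$ be the set of edges which lie in a fiber of $g$ with at least three points. It is the image of $\cT$, so $\dim\Theta\le 1$.

\medskip

{\em General position.} Let $U$ be the span of $1$ and a finite set of generators of the algebra $\co(X\times X)^\sigma$. The elements of $U$ take arbitrary values at any two distinct unordered pairs. For $\rho\in U$, consider the function $s_2+\rho s_1$.

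At an edge where $s_1$ vanishes, $s_2$ does not. Hence the vanishing of $s_2+\rho s_1$ at an edge imposes one condition on $\rho$, in the sense of \ref{Conventions}. For $(x,y,z)\in\cT$, its vanishing at both $(x,y)$ and $(x,z)$ imposes two conditions. Replace $s_2$ by $s_2+\rho s_1$ with $\rho$ general. By Lemma \ref{general} (3) and (4), the set
\[ W^\circ=Z(s_2)\cap S^\circ \]
is simple, and $W^\circ\cap\Theta$ is finite.

\medskip

{\em The first function.} The function $s_1$ has no zero on $W^\circ$. By Lemma \ref{simple} (1), there is $b_0\in B$ such that $\delta b_0$ has no zero on $W^\circ$.

Let $\Lambda=p_1(W)$, a closed subset of $X$. Only finitely many fibers of $g$ both meet $\Lambda$ and have at least three points. Indeed, such a fiber meets the finite set $p_1(W\cap\partial)$ or contains an edge of $W^\circ\cap\Theta$. Let $\cR'$ be the finite set consisting of $\cR$ and all edges in these fibers.

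Let $\Gamma$ be as in Lemma \ref{simple} (2); it contains the ideal of $\Lambda$. There is a finite dimensional subspace $\Gamma_0\subset\Gamma$ such that:
\begin{itemize}
\item The functions $\delta\gamma$, $\gamma\in\Gamma_0$, have no common zero on $S^\circ\setminus W^\circ$.
\item The elements of $\Gamma_0$ take arbitrary values at any three distinct points of $X\setminus\Lambda$.
\end{itemize}
The first property can be achieved by Lemma \ref{simple} (2) and the noetherian property. For the second, include the products of $V$ with a finite set of generators of the ideal of $\Lambda$.

Take a general $b\in b_0+\Gamma_0$ and set
\[ W_1^\circ=Z(\delta b)\cap S^\circ. \]
It is disjoint from $W^\circ$, on which $\delta b=\delta b_0$. Every other edge imposes one condition on $b$. So $\dim W_1^\circ\le 1$ and $W_1^\circ\cap\cR'=\emptyset$. In particular, $b$ is constant on no triple of $\cT$ lying in a fiber which meets $\Lambda$. The constancy of $b$ on any other triple of $\cT$ imposes two conditions, and so it does not occur either. Therefore $W_1^\circ$ is simple.

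\medskip

{\em The second function.} Since $W_1^\circ\cap W^\circ=\emptyset$, the function $s_2$ has no zero on $W_1^\circ$. By Lemma \ref{simple} (1), there is $b'\in B$ such that $\delta b'$ has no zero on $W_1^\circ$. Consider
\[ f=(g,b,b'):X\ra\Aa^{2n}. \]
It is finite because $g$ is. Two distinct points which are not separated by $g$ and $b$ form an edge in $W_1^\circ$, and they are separated by $b'$. Thus $f$ is injective. \hfill$\Box$

\subsection{Separating invariants}\label{Separating}
Let $G$ be any group of automorphisms of an affine variety $Y$. A subset of $\co(Y)^G$ is called {\em separating} if it separates every two points of $Y$ which are separated by some invariant (\cite{DK}). The ring $\co(Y)^G$ need not be finitely generated.

\begin{Cor}
If $Y$ is normal and $\co(Y)^G$ has transcendence degree $n\ge 3$ over $\kk$, then there is a separating set with at most $2n$ elements.
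\end{Cor}

\begin{proof}
The ideal of $\co(Y\times Y)$ generated by all $\delta b$ with $b$ invariant is generated by finitely many of them. So there is a finite separating set. Let $A\subset\co(Y)^G$ be a finitely generated subalgebra containing this set and a transcendence basis. The elements of the normalization $A'$ of $A$ are invariant rational functions which are integral over $\co(Y)$. Hence $A'\subset\co(Y)^G$. The components of an injective morphism $\Spec A'\ra\Aa^{2n}$ form a separating set.
\end{proof}

\section{Obstructions}

In this section, $\kk=\CC$.

\subsection{Segre classes modulo two}
For a smooth variety $X$, let $s_i(X)$ be the codimension $i$ part of $c(T_X)^{-1}\cap[X]$.

\begin{Lemma}\label{segre}
Let $X$ be a smooth affine variety of dimension $n\ge 2$. If there is a finite injective morphism $f:X\ra\Aa^{2n-1}$, then $s_{n-1}(X)\in 2\CH_1(X)$.
\end{Lemma}

\begin{proof}
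Let $P$ be the blowup of $X\times X$ along $\Delta$, with exceptional divisor $D$. The differences of the components of $f$ form a section of $\co_P(-D)^{\oplus (2n-1)}$. Since $f$ is injective, its zero scheme is supported on $D$. Let $z\in\CH_1(D)$ be the image of its localized top Chern class.

Extend $f$ to a morphism $\bar f:\bar X\ra\PP^{2n-1}$ from a smooth projective variety. The double point formula (Theorem 9.3 in \cite{Fu}) states that the double point class of $\bar f$ on $\bar X$ is
\[ \bar f^*\bar f_*[\bar X]-\bigl(c(\bar f^*T_{\PP^{2n-1}})\,c(T_{\bar X})^{-1}\bigr)_{n-1}\cap[\bar X]. \]
Because $f$ is proper, $\bar f^{-1}(\Aa^{2n-1})=X$. So the double point class restricts on $X$ to $p_{1*}z$. The first term above restricts to zero, and $\bar f^*T_{\PP^{2n-1}}$ is trivial on $X$. Hence
\[ p_{1*}z=-s_{n-1}(X). \]

The quotient map $q:P\ra P/\sigma$ is a flat double cover ramified along $D$. The bundle $\co_P(-D)$ is the pullback of the antisymmetric part of $q_*\co_P$, and our section is a pullback as well. Localized top Chern classes commute with flat pullback (Proposition 14.1 in \cite{Fu}). So $z$ is represented by the pullback of a one-cycle supported on $q(D)$. The pullback of an irreducible curve in $q(D)$ is twice the curve lying over it. Therefore $z\in 2\CH_1(D)$.
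\end{proof}

\subsection{Proof of Main Theorem B}

{\em Part} (1). Let $\bar Y$ be a smooth projective variety of dimension $n$ with two linearly independent holomorphic $n$-forms $\omega,\omega'$, and let $Y\subset\bar Y$ be a nonempty affine open subset. Set $Z=\bar Y\times\bar Y$ and $U=(Y\times Y)\setminus\Delta$. These varieties are defined over a countable algebraically closed field $\kk_0\subset\CC$. Choose a complex point $(p,q)\in U$ which is generic over $\kk_0$, and let
\[ X=\Spec\,\{b\in\co(Y) \ : \ b(p)=b(q)\}. \]
The finite morphism $Y\ra X$ identifies $p$ with $q$ and is an isomorphism elsewhere.

Suppose that $f:X\ra\Aa^{2n}$ is injective. The differences of its components form a section of the trivial bundle of rank $2n$ on $U$. This section vanishes exactly at $(p,q)$ and $(q,p)$, with the same multiplicity $m>0$ at both. Hence
\[ m\bigl([(p,q)]+[(q,p)]\bigr)=0 \quad\text{in } \CH_0(U). \]

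We now argue as in \cite{BS}. The point $(p,q)$ defines an embedding of $K=\kk_0(Z)$ in $\CC$. Let $\Gamma_\sigma\subset Z\times Z$ be the graph of $\sigma$. The cycle $[(p,q)]+[(q,p)]$ is the base change of the restriction of $\Delta_Z+\Gamma_\sigma$ to $\Spec K\times U$. The kernel of $\CH_0(U_K)\ra\CH_0(U_\CC)$ is torsion. By the localization sequence, there are $m'>0$ and a proper closed subset $Z'\subset Z$ such that
\[ m'(\Delta_Z+\Gamma_\sigma)=\Gamma'+\Gamma'' \quad\text{in } \CH_{2n}(Z\times Z), \]
where $\Gamma'$ is supported on $Z'\times Z$ and $\Gamma''$ is supported on $Z\times(Z\setminus U)$.

Both $\Gamma'$ and $\Gamma''$ act as zero on $H^{2n,0}(Z)$. Indeed, pullback by $\Gamma'$ takes values in classes supported on $Z'$, which have no component of type $(2n,0)$. Pullback by $\Gamma''$ factors through restriction to smooth varieties of dimension less than $2n$. It follows that $\sigma^*=-1$ on $H^{2n,0}(Z)$. However,
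\[ \sigma^*(p_1^*\omega\wedge p_2^*\omega')=(-1)^n\,p_1^*\omega'\wedge p_2^*\omega \]
is not proportional to $p_1^*\omega\wedge p_2^*\omega'$. This is a contradiction.

\medskip

{\em Part} (2). Let $d=2\cdot n!$, and let $\varphi:\PP^{n-1}\ra\PP^n$ be the finite morphism given by $n+1$ general forms of degree $d$. Forms of degree $d$ take arbitrary values at $n+1$ distinct points. So the requirement that these points have the same image imposes $n^2$ conditions. Since $n^2>(n+1)(n-1)$, every fiber of $\varphi$ has at most $n$ points.

Let $H$ be the hypersurface $\varphi(\PP^{n-1})$. An irreducible curve $C\subset H$ is the image of an irreducible curve $C'$ under a map of some degree $e\le n$, and
\[ e\deg C=d\deg C'. \]
Hence $\deg C$ is even. Therefore, for the smooth affine variety $X=\PP^n\setminus H$, the degree of the closure defines a homomorphism $\CH_1(X)\ra\ZZ/2\ZZ$.

Let $h$ be the hyperplane class. From $c(T_X)=(1+h)^{n+1}$ we get
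\[ s_{n-1}(X)=(-1)^{n-1}\binom{2n-1}{n-1}h^{n-1}. \]
When $n$ is a power of two, all binomial coefficients $\binom{2n-1}{i}$ with $0\le i\le 2n-1$ are odd. So $s_{n-1}(X)$ has odd degree and does not lie in $2\CH_1(X)$. By Lemma \ref{segre}, $X$ has no finite injective morphism to $\Aa^{2n-1}$. \hfill$\Box$

\end{document}
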